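\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Critical behavior of the discrete NLS]{Free energy and critical behavior of the focusing discrete nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the free energy of the focusing cubic discrete nonlinear Schr\"odinger equation on every finite graph, for every lattice spacing, and we determine the phase at the critical point. On the discretized unit torus of dimension $d\ge2$, the critical wavefunction is localized if and only if $d\ne3$.
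\end{abstract}

\maketitle

\section{Introduction}
The focusing cubic nonlinear Schr\"odinger equation (NLS) is
\[
i\partial_tu=-\Delta u-|u|^2u .
\]
It conserves mass and energy, and so a Gibbs measure with a cutoff on the mass is formally invariant under its flow. Lebowitz, Rose and Speer \cite{LRS} constructed this measure on the circle, and Bourgain \cite{Bo} proved its invariance. The continuum construction breaks down in higher dimensions \cite{BS}, which makes it natural to discretize space.

Chatterjee and Kirkpatrick \cite{CK} studied the discrete equation on a graph with $n$ vertices, bounded degree and spacing $h$. Assuming that $nh^2\to\infty$, they computed the free energy with an error of roughly $n^{-1/5}+(nh^2)^{-1}$. They found a first-order transition, beyond which one site carries more than half of the mass. They asked which phase prevails at the critical point, what happens on the two-dimensional torus (where $nh^2=1$), and what happens for other nonlinearities.

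The closest later works concern tori of dimension $d\ge3$ with $nh^2$ held fixed. Dey, Kirkpatrick and Krishnan \cite{DKK} obtained the free energy for general power nonlinearities with error $O(n^{-2(d-2)/(3d)})$. They proved that there is a critical curve across which the soliton mass jumps, and described the typical function in part of the subcritical region. Krishnan and Ray \cite{KR} found the local limits off this curve for powers higher than cubic. Their supercritical limit is a mixture of Gaussian free fields, which they expect to be trivial, and they leave the critical curve open. In the continuum, an analogous transition in one dimension was found by Tolomeo and Weber \cite{TW} and identified by Forlano, Oh, Okamoto and Tolomeo \cite{FOOT}. For the microcanonical ensemble, see Chatterjee \cite{Ch}.

This article contains the following results.
\begin{itemize}
\item We give a formula for the free energy with no assumption on the graph or on $h$. In the settings of \cite{CK} and \cite{DKK}, and on the two-dimensional torus, the error is $O(n^{-1}\log n)$.
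\item In the setting of \cite{CK} we compute the partition function up to a factor $1+o(1)$, and decide which phase prevails at the critical point. On the unit torus it is the delocalized phase if $d=3$ and the localized phase if $d\ge4$.
\item On tori of every dimension with $nh^2$ fixed, we show that the typical function contains a single soliton above the critical curve, and also on it. The same holds for all higher powers.
\end{itemize}

Several ideas are borrowed. The division of the mass between a soliton and a spherical model \cite{BK} comes from \cite{CK,DKK}. Replacing a convex Hamiltonian by a small family of tangent planes is a device from the theory of nonlinear large deviations \cite{CD,El,Au}. Our treatment of near-maximizers is concentration-compactness, used on the lattice by Weinstein \cite{We}.

One question is only partly answered. It is expected in \cite{DKK,KR} that the soliton mass is always unique. We prove this outside a countable set of parameters on each line of the phase diagram. We do not prove uniqueness or nondegeneracy of the lattice soliton, and for this reason we do not obtain the constant prefactor of the partition function when $nh^2$ is fixed.

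\section{Set-up and statements of main results}\label{results}
Let $G=(V,E)$ be a simple graph with $n\ge2$ vertices. Write $d_x$ for the degree of $x$, and $D$, $\delta$, $\delta_{\min}$ for the maximum, average and minimum degrees. For $\beta,B,h>0$, the invariant measure of \cite{CK} has density proportional to $e^{-\beta H(f)}1_{\{\|f\|^2\le Bn\}}$ on $\cc^V$. Here $\|\cdot\|$ is the $\ell^2$ norm and
\[
H(f)=\frac{2}{nh^2}\sum_{(x,y)\in E}|f_x-f_y|^2-\frac1nS(f),\qquad S(f):=\sum_x|f_x|^4 .
\]
After dividing $f$ by $\sqrt B$, only two parameters remain:
\[
\theta:=\beta B^2,\qquad J:=\frac{2\beta B}{nh^2}.
\]
Let $K$ be $J$ times the graph Laplacian, so that $\ip{f}{Kf}=J\sum_{(x,y)\in E}|f_x-f_y|^2$ and $\|K\|\le2JD$. For a Borel set $A\subseteq\cc^V$, put
\[
Z(A):=\int_A e^{-\ip{f}{Kf}+\theta S(f)/n}\,1_{\{\|f\|^2\le n\}}\,df,\qquad Z:=Z(\cc^V).
\]
The partition function of \cite{CK} is $B^nZ$. Let $\psi$ be a random function with $\pp(\psi\in A)=Z(A)/Z$.

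For $\la>0$ define
\begin{gather*}
\Psi(\la):=\la+\log\pi-\frac1n\log\det(K+\la),\qquad \tau(\la):=\frac1n\tr(K+\la)^{-1},\\
\mu(\la):=\inf_{u\ne0}\frac{\ip{u}{(K+\la)u}}{\|u\|_4^2}.
\end{gather*}
The function $\Psi$ is strictly convex, with $\Psi'=1-\tau$. It is minimized at the point $\la_0\in(0,1]$ where $\tau(\la_0)=1$. Let
\begin{equation}\label{Fdef}
F:=\max\Big\{\Psi(\la_0),\ \sup_{\la>\la_0}\Big(\Psi(\la)-\frac{\mu(\la)^2}{4\theta}\Big)\Big\}.
\end{equation}

\begin{thm}\label{zthm}
There is a constant $C$ depending only on $\theta$ such that for every $G$ and every $h$,
\[
-C\log n\le\log Z-nF\le C\min\big\{\sqrt{n\log n},\ \la_0^{-2}\log n\big\}.
\]
\end{thm}

We will see that $F$ is also the maximum, over $\|u\|<1$, of
\[
\mf(u):=\me(u)+\Phi(1-\|u\|^2),
\]
where
\[
\me(u):=\theta S(u)-\ip{u}{Ku},\qquad \Phi(s):=\inf_{\la>0}\big(\Psi(\la)-\la(1-s)\big).
\]
This is the form taken by the formula of \cite{DKK}.

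To compare with \cite{CK}, let
\[
a:=\tfrac12+\tfrac12\sqrt{1-2/\theta},\qquad b:=1-a,\qquad m(\theta):=\theta a^2+\log b
\]
for $\theta>2$. Note that $2\theta ab=1$. Let $\theta_c\approx2.455407$ be the zero of $m$. By \cite[Lemma 3.6]{CK}, the function $\theta t^2+\log(1-t)$ on $[0,1)$ is maximized only at $0$ if $\theta<\theta_c$, only at $a$ if $\theta>\theta_c$, and exactly at these two points if $\theta=\theta_c$. By \eqref{crude} below, $F$ is within $2JD$ of $\log(\pi e)+m(\max\{\theta,\theta_c\})$. Jensen's inequality gives $\la_0\ge1-J\delta$. Theorem \ref{zthm} therefore contains \cite[Theorem 2.1]{CK}, with $n^{-1}\log n$ in place of the fractional powers of $n$.

The next theorem shows that the order $\log n$ cannot be improved. Say that $\psi$ has a \emph{mode} at the vertex $o$ if $|\psi_o|^2>n/2$. Let $F_o$ be the maximum of $\mf(u)$ subject to $|u_o|^2\ge1/2$. Since $\mf(|u|)\ge\mf(u)$, it is attained at some $u^o\ge0$. Define
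\[
Z_\emptyset:=\frac{e^{2\theta}}{\sqrt{2\pi n}}\,e^{n\Psi(\la_0)},\qquad Z_o:=e^{b/a}\sqrt{\frac{a}{a-b}}\;e^{nF_o}.
\]
We write $\sim$ when the ratio of the two sides tends to $1$.

\begin{thm}\label{sharp}
Suppose that $n\to\infty$, $JD\to0$ and $\theta\to\theta_*\in(0,\infty)$. If $\theta_*<\theta_c$, then $Z\sim Z_\emptyset$. If $\theta_*\ge\theta_c$, then
\[
Z\sim Z_\emptyset+\sum_{o\in V}Z_o,\qquad \pp(\text{mode at }o)\sim Z_o/Z\ \text{ uniformly in }o.
\]
In this case, given a mode at $o$, the variables $(|\psi_o|^2-n(u^o_o)^2)/\sqrt n$ and $n-\|\psi\|^2$ converge in law to an independent pair. The first limit is centered normal with variance $ab^2/(a-b)$ and the second is exponential with mean $b$, where $a,b$ are evaluated at $\theta_*$. If $\theta_*=\theta_c$, then also $\pp(\text{no mode})\sim Z_\emptyset/Z$.
\end{thm}

This allows us to settle the critical case left open in \cite[Theorem 2.2]{CK}.

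\begin{thm}\label{crit}
Fix $\beta,B$ with $\beta B^2=\theta_c$, and let $h=n^{-p}$ with $p\in(0,1/2)$. Take graphs with $n\to\infty$, bounded degrees and no isolated vertices.
\begin{enumerate}
\item[(a)] If $p\le1/4$, then $\pp(\text{mode})\to1$.
\item[(b)] Let $p>1/4$ and $r:=(\delta-\delta_{\min})/(J\delta_{\min})$. Then $\pp(\text{mode})\to1$ if $\liminf r>a/2$, and $\pp(\text{mode})\to0$ if $\limsup r<a/2$.
\end{enumerate}
Moreover, on $D$-regular graphs with $D$ fixed, whenever $n\to\infty$, $J\to0$ and $\theta\to\theta_c$,
\begin{equation}\label{odds}
\frac{\pp(\text{mode})}{\pp(\text{no mode})}\sim e^{b/a-2\theta}\sqrt{\frac{2\pi a}{a-b}}\;n^{3/2}\,e^{n(m(\theta)-Da^2J^2/2+O(J^3))}.
\end{equation}
\end{thm}

On the discretized unit torus we have $p=1/d$ and $D=2d$. At $\beta B^2=\theta_c$, formula \eqref{odds} gives, up to constant factors,
\begin{align*}
\pp(\text{mode})&\asymp n^{3/2}\exp(-12\beta^2B^2a^2n^{1/3})&&\text{if }d=3,\\
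\pp(\text{no mode})&\asymp n^{-3/2}&&\text{if }d\ge4.
\end{align*}

We turn to the torus $(\zz/L\zz)^d$ with $J$ fixed. This includes the two-dimensional unit torus, for which $J=2\beta B$. Identify the vertices with the box $V_L:=(-L/2,L/2]^d\cap\zz^d$, and let $\omega(k):=\sum_i(2-2\cos k_i)$. A superscript $\infty$ marks the analogues on $\zz^d$ of the objects above. Thus $\mu^\infty$, $\me^\infty$ and $\mf^\infty$ involve functions in $\ell^2(\zz^d)$,
\[
\Psi^\infty(\la):=\la+\log\pi-\int_{[-\pi,\pi]^d}\log(\la+J\omega(k))\,\frac{dk}{(2\pi)^d},
\]
$\tau^\infty:=1-(\Psi^\infty)'$, and $\la_0^\infty$ is the minimizer of $\Psi^\infty$ on $[0,\infty)$. Note that $\la_0^\infty>0$ when $d\le2$. Call a nonzero maximizer of $\mf^\infty$ a \emph{soliton}, and put
\[
\theta_c(J):=\inf_{\la>\la_0^\infty}\frac{\mu^\infty(\la)^2}{4\big(\Psi^\infty(\la)-\Psi^\infty(\la_0^\infty)\big)}.
\]

\begin{thm}\label{torus}
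Fix $d\ge1$ and $\theta,J>0$, and let $L\to\infty$.
\begin{enumerate}
\item[(a)] $\log Z=nF^\infty+O(\log n)$.
\item[(b)] We have $0<\theta_c(J)<\infty$, and solitons exist if and only if $\theta\ge\theta_c(J)$. Each soliton $Q$ solves $(K+\la_Q)Q=2\theta|Q|^2Q$ for some $\la_Q>\la_0^\infty$, and attains $\mu^\infty(\la_Q)$. As a function of $\theta$, $F^\infty$ is constant up to $\theta_c(J)$ and has a positive right derivative there.
\item[(c)] If $\theta<\theta_c(J)$, then for some constant $C$, $\max_x|\psi_x|^2\le C\log n$ with probability tending to $1$. If $\theta\ge\theta_c(J)$, then
\[
\inf_{y,Q}\big\|n^{-1/2}\psi_{y+\cdot}-Q\big\|_{\ell^4(V_L)}\to0\quad\text{in probability},
\]
where $y$ ranges over the vertices and $Q$ over the solitons.
\item[(d)] For each $J$ and all but countably many $\theta>\theta_c(J)$, all solitons have the same mass and the same value $\la=\la_Q$. The finite-dimensional distributions of $\psi$ then converge to those of the centered complex Gaussian field on $\zz^d$ with covariance $(K+\la)^{-1}$. This convergence also holds, with $\la=\la_0^\infty$, if $\theta<\theta_c(J)$ and $\la_0^\infty>0$.
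\end{enumerate}
\end{thm}

Thus the two-dimensional unit torus has a first-order transition on the curve $\beta B^2=\theta_c(2\beta B)$, and the curve belongs to the localized phase.

Our last result concerns higher powers, scaled as in \cite{DKK,KR}. For $q>4$, redefine $S(f):=\sum_x|f_x|^q$ and replace $\theta S(f)/n$ in the density by $\theta nS(f/\sqrt n)$.

\begin{thm}\label{power}
Theorems \ref{zthm} and \ref{torus} hold for every $q>4$, with constants depending also on $q$ and with the following changes. The $\ell^4$ norm becomes the $\ell^q$ norm, $2\theta|Q|^2Q$ becomes $\frac q2\theta|Q|^{q-2}Q$, and $\mu^2/(4\theta)$ in \eqref{Fdef} becomes $\max_{t\ge0}(\mu t^2-\theta t^q)$. The threshold is $\theta_c(J):=\inf\{\theta:F^\infty>\Psi^\infty(\la_0^\infty)\}$.
\end{thm}

Section \ref{prelim} collects the tools. The five theorems are proved, in order, in Sections \ref{zproof}--\ref{powerproof}.

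\section{Preliminary lemmas}\label{prelim}
The letters $C$ and $c$ denote positive constants that may vary between occurrences. In this section and the next they depend only on $\theta$, and they are uniform for $\theta$ in compact subsets of $(0,\infty)$.

The function $\Phi$ is concave, nondecreasing and differentiable, and $\Phi'(s)$ is the minimizing $\la$ in its definition. For $\|u\|<1$ put $\la(u):=\Phi'(1-\|u\|^2)$. Thus $\la(u)\ge\la_0$ and
\[
\|u\|^2+\tau(\la(u))=1 .
\]
Since $0\le K\le\|K\|$, we have $\log(\pi es)-\|K\|s\le\Phi(s)\le\log(\pi es)$. Hence
\begin{equation}\label{crude}
0\le\log(\pi e)+\theta S(u)+\log(1-\|u\|^2)-\mf(u)\le\|K\|.
\end{equation}
In particular, $\mf$ attains its maximum. For a $C^1$ function $P$, define
\begin{align*}
\Gamma_P(u,\la)&:=\Psi(\la)-\ip{u}{(K+\la)u}+\theta P(u),\\
R_P(u;\zeta)&:=P(u+\zeta)-P(u)-P'(u)\zeta .
\end{align*}
Then $\mf(u)=\min_\la\Gamma_S(u,\la)=\Gamma_S(u,\la(u))$.

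\begin{lmm}\label{variational}
We have $\max\mf=F$. If $u\ne0$ is a maximizer and $\la=\la(u)$, then $\la\ge\theta S(u)$, $\la>\la_0$,
\begin{equation}\label{EL}
(K+\la)u=2\theta|u|^2u,\qquad F=\Psi(\la)-\theta S(u),
\end{equation}
and $u$ attains $\mu(\la)$. The same is true on $\zz^d$, provided that $\mf^\infty$ has a maximizer.
\end{lmm}
\begin{proof}
Clearly $\mf(0)=\Psi(\la_0)$. Take $\la>\la_0$ and $\|v\|_4=1$, and choose $t>0$ with $\|tv\|^2=1-\tau(\la)$. With $M=\ip{v}{(K+\la)v}$,
\[
\mf(tv)=\Psi(\la)-Mt^2+\theta t^4\ge\Psi(\la)-M^2/(4\theta).
\]
Hence $\max\mf\ge F$.

Let $u\ne0$ be a maximizer. Differentiating $\mf$ gives the first equation in \eqref{EL}, and so $\ip{u}{(K+\la)u}=2\theta S(u)$. Since $\mf(u)\ge\mf(0)$, we have $\me(u)\ge0$. Therefore $\la\|u\|^2=\theta S(u)+\me(u)\ge\theta S(u)$. In particular $\la>0$, so that $\tau(\la)=1-\|u\|^2$ (also on $\zz^d$) and $\la>\la_0$. Finally $\mu(\la)\le2\theta\|u\|_4^2$, whence
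\[
\mf(u)=\Psi(\la)-\theta S(u)\le\Psi(\la)-\mu(\la)^2/(4\theta)\le F.
\]
Equality must hold throughout.
\end{proof}

Let $g_\la$ be the complex Gaussian vector with density proportional to $e^{-\ip{g}{(K+\la)g}}$. Its covariance is $(K+\la)^{-1}$. Suppose that $u$ is a critical point of $\Gamma_P(\cdot,\la)$, and write $f=\sqrt n\,u+g$. The terms linear in $g$ cancel, giving
\begin{multline}\label{pointwise}
-\ip{f}{Kf}+n\theta P(f/\sqrt n)=n\big(\Gamma_P(u,\la)-\Psi(\la)+\la\big)+\la(\|f\|^2-n)\\
-\ip{g}{(K+\la)g}+n\theta R_P(u;g/\sqrt n).
\end{multline}
The integral of $e^{-\ip{g}{(K+\la)g}}$ is $e^{n(\Psi(\la)-\la)}$. So for every Borel set $A$, with $f=\sqrt n\,u+g_\la$ on the right,
\begin{multline}\label{gauss}
\int_Ae^{-\ip{f}{Kf}+n\theta P(f/\sqrt n)}\,df\\
=e^{n\Gamma_P(u,\la)}\,\ee\big[e^{\la(\|f\|^2-n)+n\theta R_P(u;g_\la/\sqrt n)};f\in A\big].
\end{multline}

For a single coordinate, with $s=\re(\bar z\zeta)$,
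\begin{equation}\label{breg}
R_S(z;\zeta)=2|z|^2|\zeta|^2+4s^2+4s|\zeta|^2+|\zeta|^4\ge6s^2+4s|\zeta|^2+|\zeta|^4\ge\tfrac13|\zeta|^4 .
\end{equation}

\begin{lmm}\label{tilt}
Let $\|v\|\le1$, and let $P_v\le S$ be the tangent plane of $S$ at $v$. There is a function $u$ with $\|u\|<1$ such that, writing $\la=\la(u)$, $\gamma=\Gamma_{P_v}(u,\la)$ and $f=\sqrt n\,u+g_\la$, the following hold.
\begin{enumerate}
\item[(i)] $u$ maximizes $\Gamma_{P_v}(\cdot,\la)$, and $\|u\|_1\le2\theta/\la$.
\item[(ii)] $\gamma\le\mf(u)-\frac\theta3\|u-v\|_4^4$, and $\gamma\ge\mf(v)$ if $\|v\|<1$.
\item[(iii)] For every Borel set $A$,
\[
Z(A)\ge e^{n\gamma}\big(cn^{-1/2}-\pp(f\notin A)\big).
\]
\end{enumerate}
\end{lmm}
\begin{proof}
The maximizer of $\Gamma_{P_v}(\cdot,\la)$ is $u_\la=2\theta(K+\la)^{-1}(|v|^2v)$. The matrix $(K+\la)^{-1}$ has nonnegative entries and column sums $1/\la$, so $\|u_\la\|\le\|u_\la\|_1\le2\theta/\la$. The continuous function $\|u_\la\|^2+\tau(\la)$ tends to infinity as $\la\to0$, and is at most $4\theta^2/\la^2+1/\la$. It therefore equals $1$ at some $\la\le1+2\theta$. Take $u=u_\la$. This proves (i).

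Next, $\gamma=\mf(u)-\theta R_S(v;u-v)$, and $\gamma\ge\Gamma_{P_v}(v,\la)=\Gamma_S(v,\la)$. With \eqref{breg}, this gives (ii).

For (iii), let $X=\|f\|^2$. By the choice of $\la$, $\ee X=n$. Moreover
\[
\var X=\tr(K+\la)^{-2}+2n\ip{u}{(K+\la)^{-1}u}\le2n/\la .
\]
In an eigenbasis of $K$, $X$ is a sum of independent squared moduli of complex Gaussian variables. Each has a density proportional to $e^{-\alpha x}I_0(\sqrt{\alpha'x})$ on $x>0$, with $\alpha>0$ and $\alpha'\ge0$. This density is log-concave, because $I_0(\sqrt y)=\prod_k(1+y/j_k^2)$, where the $j_k$ are the positive zeros of the Bessel function $J_0$. Hence $X$ has a log-concave density.

There is a universal $c>0$ such that every log-concave density on $\rr$ with mean $0$ and variance $1$ is at least $c$ on $[-c,c]$; see \cite[Section 5]{LV}. Since $\la\sqrt{\var X}\le C\sqrt n$, we get $\pp(n-1/\la\le X\le n)\ge cn^{-1/2}$. Now use $S\ge P_v$, $R_{P_v}=0$ and \eqref{gauss}.
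\end{proof}

For $\ep\in(0,1]$, define $\rho(z):=|z|^4$ if $|z|^2\le\ep$, and $\rho(z):=2\ep|z|^2-\ep^2$ otherwise. This function is convex, $C^1$, and at most $|z|^4$. Its Hessian is at most $12\min\{|z|^2,\ep\}$. By Taylor's formula,
\begin{equation}\label{rho}
0\le R_\rho(z;\zeta)\le\min\big\{6\ep|\zeta|^2,\ 8|z|^2|\zeta|^2+3|\zeta|^4\big\}.
\end{equation}

\begin{lmm}\label{moment}
Let $g$ be a centered complex Gaussian vector with at most $n$ coordinates and covariance at most $\kappa^{-1}I$. If $\|u\|\le1$ and $0<\alpha\le\kappa/(12\ep)$, then
\[
\ee\exp\Big(\alpha n\sum_xR_\rho(u_x;g_x/\sqrt n)\Big)\le\exp\Big(\frac{32\alpha}{\kappa}+\frac{48\alpha}{\kappa^2}\Big).
\]
\end{lmm}
\begin{proof}
The integrand is convex in $g$. By Jensen's inequality we may add an independent Gaussian vector, and so assume that the covariance is $\kappa^{-1}I$. The variables $\xi_x=\kappa|g_x|^2$ are then independent standard exponentials. By \eqref{rho}, the $x$th term $T_x$ of the exponent is at most $\xi_x/2$, and also at most $8\alpha|u_x|^2\xi_x/\kappa+3\alpha\xi_x^2/(n\kappa^2)$. We have $\ee\,\xi_xe^{\xi_x/2}=4$ and $\ee\,\xi_x^2e^{\xi_x/2}=16$. Therefore
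\[
\ee e^{T_x}\le1+\ee\,T_xe^{T_x}\le1+\frac{32\alpha|u_x|^2}{\kappa}+\frac{48\alpha}{n\kappa^2}.
\]
Take the product over $x$.
\end{proof}

We now partition the ball $\{\|f\|^2\le n\}$. Given $f$, put $w=f/\sqrt n$ and $U=\{x:|w_x|^2>\ep\}$, so that $|U|\le1/\ep$. Let $v$ vanish off $U$. On $U$, obtain $v$ by rounding the real and imaginary parts of $w$ toward zero, to multiples of $n^{-1/2}$. An \emph{$\ep$-cell} is a set of all $f$ sharing the same pair $(U,v)$. Each $v_x$ takes at most $9n$ values, so there are at most $(10n^2)^{1/\ep}$ cells. On a cell, $|w_x-v_x|\le|w_x|$ for all $x$ and $|w_x-v_x|^2\le2/n$ on $U$. Consequently
\begin{equation}\label{round}
\|w-v\|_4^4\le\ep+\frac2n,\qquad \sum_{x\in U}R_S(v_x;w_x-v_x)\le\sum_{x\in U}6|w_x|^2\cdot\frac2n\le\frac{12}n .
\end{equation}

\begin{lmm}\label{cell}
Let $\kappa=12\theta\ep$. For each $\ep$-cell $A$ there is a function $u$ with $\|u\|<1$ such that
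\[
\log Z(A)\le C(1+\kappa^{-2})+n\Big(\mf(u)-\frac\theta3\sum_{x\in U}|u_x-v_x|^4+\kappa1_{\{\la(u)<\kappa\}}\Big).
\]
\end{lmm}
\begin{proof}
Let $P(w):=P_v(w)+\sum_{x\notin U}\rho(w_x)$. By \eqref{round}, $S\le P+12/n$ on $A/\sqrt n$. By \eqref{breg}, for every $u$,
\[
S(u)-P(u)\ge\frac13\sum_{x\in U}|u_x-v_x|^4 .
\]
For $\la\ge\kappa$, \eqref{rho} shows that $\Gamma_P(\cdot,\la)$ is uniformly concave. Its maximizer $u_\la$ is continuous in $\la$ and tends to $0$ as $\la\to\infty$. Take the least $\la\ge\kappa$ with $\|u_\la\|^2+\tau(\la)\le1$, and put $u=u_\la$. By \eqref{gauss} and Lemma \ref{moment},
\[
\log Z(A)\le C(1+\kappa^{-2})+n\Gamma_P(u,\la).
\]
If $\|u\|^2+\tau(\la)=1$, then $\Gamma_S(u,\la)=\mf(u)$. Otherwise $\la=\kappa>\la(u)$. In that case $\Gamma_S(u,\la)\le\mf(u)+\kappa$, because $\partial_\la\Gamma_S\le1$.
\end{proof}

\section{Proof of Theorem \ref{zthm} (Free Energy)}\label{zproof}
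The lower bound follows from Lemma \ref{tilt}, with $v$ a maximizer of $\mf$ and $A=\cc^V$.

Next take $\ep=\min\{1,\la_0/(12\theta)\}$ in Lemma \ref{cell}. Then $\la(u)\ge\la_0\ge\kappa$, so the indicator vanishes. Summing over cells gives $\log Z\le nF+C\la_0^{-2}\log n$.

Finally take $\ep=\sqrt{n^{-1}\log n}$. To a cell $A$ with data $(U,v)$, assign the function $u$ of Lemma \ref{tilt}. On $A/\sqrt n$ we have $S\le P_v+\ep+12/n$. So by \eqref{gauss}, for every Borel set $A'$,
\begin{equation}\label{cellbound}
Z(A\cap A')\le e^{C\sqrt{n\log n}+n(\mf(u)-\frac\theta3\|u-v\|_4^4)}\,\pp(\sqrt n\,u+g_{\la(u)}\in A').
\end{equation}
There are at most $e^{C\sqrt{n\log n}}$ cells, and summing over them completes the proof. \qed

\medskip
The last argument also describes $\psi$. Let $\hat u$ be the function assigned to the cell containing $\psi$.

\begin{lmm}\label{structure}
If $t\ge C\sqrt{n^{-1}\log n}$, then with probability at least $1-e^{-nt}$,
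\[
\mf(\hat u)\ge F-2t\qquad\text{and}\qquad\|\psi/\sqrt n-\hat u\|_4^4\le Ct .
\]
Moreover, for any Borel sets $A_u$ indexed by the possible values $u$ of $\hat u$,
\begin{equation}\label{transfer}
\pp(\psi\in A_{\hat u})\le e^{C\sqrt{n\log n}}\max_u\pp(\sqrt n\,u+g_{\la(u)}\in A_u).
\end{equation}
\end{lmm}
\begin{proof}
Divide \eqref{cellbound} by the lower bound on $Z$ and sum over cells. This gives \eqref{transfer}. It also shows that the cells with $\mf(u)-\frac\theta3\|u-v\|_4^4<F-2t$ have total probability at most $e^{-nt}$. In any other cell, $\mf(u)\ge F-2t$ and $\|u-v\|_4^4\le6t/\theta$. Now use \eqref{round}.
\end{proof}

\section{Proof of Theorem \ref{sharp} (Partition Function)}\label{sharpproof}
Here $\|K\|\to0$, and $1/(\la+\|K\|)\le\tau(\la)\le1/\la$. In particular $\la_0\to1$.

Combine \eqref{crude} with the inequality $S(u)\le\|u\|_\infty^2\|u\|^2$ and the properties of $\theta t^2+\log(1-t)$ recalled in Section \ref{results}. It follows that if $\mf(u)\ge F-o(1)$, then $u$ is within $o(1)$ in $\ell^2$ of $0$ or of a function of modulus $\sqrt a\,1_{\{o\}}$, for some vertex $o$. The second possibility occurs only if $\theta_*\ge\theta_c$. In that case we also have $\|u^o-\sqrt a\,1_{\{o\}}\|\to0$, uniformly in $o$.

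Fix a small $\ep>0$, depending only on $\theta_*$. Within the ball $\{\|f\|^2\le n\}$ define
\begin{align*}
A_\emptyset&:=\{\max\nolimits_x|f_x|^2\le\ep n\},\\
A_o&:=\{\,\big||f_o|^2-n(u^o_o)^2\big|\le\ep n,\ \max\nolimits_{x\ne o}|f_x|^2\le\ep n\}.
\end{align*}
The sets $A_o$ are used only when $\theta_*\ge\theta_c$. By Lemma \ref{structure}, $\psi$ lies in one of these disjoint sets with probability at least $1-e^{-cn}$. By \eqref{crude}, $Z_o/Z=e^{o(n)}$ if $\theta_*\ge\theta_c$, and $Z_\emptyset/Z=e^{o(n)}$ if $\theta_*\le\theta_c$. So it suffices to show that $Z(A_\emptyset)\sim Z_\emptyset$ and $Z(A_o)\sim Z_o$, and to find the limit law on $A_o$.

\subsection{Delocalized Partition Function}
Let $g=g_{\la_0}$ and $W=e^{\theta S(g)/n}1_{\{\max|g_x|^2\le\ep n\}}$. By \eqref{gauss} with $u=0$ and $P=S$,
\[
Z(A_\emptyset)=e^{n\Psi(\la_0)}\,\ee\big[We^{\la_0(\|g\|^2-n)};\|g\|^2\le n\big].
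\]
The variable $\|g\|^2$ has mean $n$. It is a sum of $n$ independent exponential variables whose means tend uniformly to $1$. By Fourier inversion, its density is at most $Cn^{-1/2}$, and is asymptotic to $(2\pi n)^{-1/2}$ at $n-s$ for each fixed $s$. Hence
\[
\ee\big[e^{\la_0(\|g\|^2-n)};\|g\|^2\le n\big]\sim(2\pi n)^{-1/2}.
\]

It remains to replace $W$ by $e^{2\theta}$. We have $\ee S(g)/n\to2$, and $\var S(g)\le Cn$ by the Gaussian Poincar\'e inequality. Chebyshev's inequality and a union bound give $\pp(|W-e^{2\theta}|>\eta)=O(1/n)$ for each $\eta>0$. By Lemma \ref{moment}, $\ee W^4\le C$ when $\ep$ is small. So by H\"older's inequality, this event contributes $O(n^{-3/4})$ to the expectation. Letting $\eta\to0$ gives $Z(A_\emptyset)\sim Z_\emptyset$.

\subsection{Localized Partition Function}
Write $u=u^o$ and $\la=\la(u)$. All estimates below are uniform in $o$. The constraint in the definition of $F_o$ is not active, so $u$ is a critical point of $\Gamma_S(\cdot,\la)$. Also $\la=1/b+o(1)=2\theta a+o(1)$. A prime denotes restriction to $V\setminus\{o\}$, so that $\|u'\|\to0$.

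By phase invariance we may take $f_o>0$, replacing $df_o$ by $\pi\,d(f_o^2)$. We then use $s=n-\|f\|^2$ as a variable in place of $f_o^2$. Put $g=f-\sqrt n\,u$ and
\[
Y:=\|f'\|^2-n(1-u_o^2),\qquad X:=f_o^2-nu_o^2=-(Y+s).
\]
By Cramer's rule, $\det(K'+\la)=(K+\la)^{-1}_{oo}\det(K+\la)$. So \eqref{pointwise} gives
\begin{equation}\label{locform}
Z(A_o)=\frac{e^{nF_o}}{(K+\la)^{-1}_{oo}}\int_0^\infty e^{-\la s}\,\ee\big[e^{T_1+T_2}1_{A_o}\big]\,ds .
\end{equation}
Here $g'$ is Gaussian with covariance $(K'+\la)^{-1}$, the real number $g_o$ is determined by $s$ and $g'$, and
\begin{align*}
T_1&:=n\theta R_S(u_o;g_o/\sqrt n)-(K_{oo}+\la)g_o^2-2g_o\re\sum_{y\ne o}K_{oy}g_y,\\
T_2&:=n\theta\sum_{x\ne o}R_S(u_x;g_x/\sqrt n).
\end{align*}
Note that $\la(K+\la)^{-1}_{oo}\to1$.

\emph{The term $T_1$.} By \eqref{breg}, $nR_S(u_o;g_o/\sqrt n)=X^2/n+2u_o^2g_o^2$. We have $2\theta u_o^2-\la-K_{oo}\to0$, and $g_o^2=X^2/(f_o+\sqrt n\,u_o)^2\le2X^2/n$. The sum in $T_1$ equals $\|K\|\xi$, where $\xi$ is a complex Gaussian variable of variance at most $1/\la$. Therefore
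\begin{equation}\label{T1}
|T_1-\theta X^2/n|\le\eta_n(X^2/n+|\xi|^2)
\end{equation}
for some deterministic $\eta_n\to0$.

\emph{The variable $Y$.} Since $\|u\|^2+\tau(\la)=1$, we have $\ee Y=\tr(K'+\la)^{-1}-\tr(K+\la)^{-1}$. This is $O(1)$ by interlacing of eigenvalues. Also
\[
\var Y=\tr(K'+\la)^{-2}+2n\ip{u'}{(K'+\la)^{-1}u'}=(b^2+o(1))n .
\]
For a complex Gaussian variable $z$ with mean $z_0$ and variance $\sigma$, and $t<1/\sigma$,
\[
\log\ee e^{t|z|^2}=-\log(1-t\sigma)+\frac{t|z_0|^2}{1-t\sigma}.
\]
Summing over an eigenbasis of $K'$, we get for $|t|\le c$
\begin{equation}\label{mgf}
\log\ee e^{t(Y-\ee Y)}=\tfrac12t^2(1+O(|t|))\var Y .
\end{equation}
In particular, $Y/\sqrt n$ converges in law to $bN$, with $N$ standard normal. (In limits, $\theta$, $a$ and $b$ take their limiting values.)

\emph{The term $T_2$.} By \eqref{breg},
\[
\ee|T_2-\theta S(g')/n|\le C\sum_{x\ne o}\big(u_x^2+n^{-1/2}u_x\big)\le C(\|u'\|^2+\|u'\|)\to0 .
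\]
As in the previous subsection, $S(g')/n\to2b^2$ in probability. Thus $T_2\to2\theta b^2=b/a$ in probability.

For fixed $s$, the indicator of $A_o$ tends to $1$ in probability. So the integrand in \eqref{locform} converges in law to $e^{b/a+\theta b^2N^2}$.

\emph{Uniform integrability.} Since $2\theta b^2=b/a<1$, we can fix $\theta_1<\theta_2$ strictly between the limits of $\theta$ and $1/(2b^2)$. Let
\[
\Theta(y):=\max_{|t|\le\ep n}(2ty-t^2).
\]
This function equals $y^2$ for $|y|\le\ep n$, and is $2\ep n$-Lipschitz. On $A_o$ we therefore have $X^2\le\Theta(Y)+2\ep ns$. By \eqref{T1}, for small $\ep$ and large $n$,
\[
e^{T_1+T_2}1_{A_o}\le e^{\la s/2}\cdot e^{\theta_1\Theta(Y)/n}\cdot e^{\eta_n|\xi|^2}\cdot\exp\Big(n\theta\sum_{x\ne o}R_\rho(u_x;g_x/\sqrt n)\Big).
\]
Apply Chernoff's bound using \eqref{mgf}, with $|t|=2\theta_2\min\{y,\ep n\}/n$. For small $\ep$ this gives $\pp(|Y|\ge y)\le Ce^{-\theta_2\Theta(y)/n}$ for all $y>0$. So the second factor is bounded in $L^r$ for each $r<\theta_2/\theta_1$. Given any finite exponent, the last two factors are bounded in the corresponding Lebesgue norm once $\ep$ is small and $n$ is large; for the last one this is Lemma \ref{moment}. By H\"older's inequality, the product of these three factors is bounded in $L^{r'}$ for some $r'>1$.

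We may therefore pass to the limit in \eqref{locform}:
\[
e^{-nF_o}Z(A_o)\to e^{b/a}\,\ee e^{\theta b^2N^2}=e^{b/a}(1-b/a)^{-1/2}.
\]
The same argument applies with a bounded continuous function of $(X/\sqrt n,s)$ inserted. The limit law of this pair has density proportional to $e^{\theta x^2-x^2/(2b^2)}e^{-s/b}$, which is the law in the theorem. \qed

\section{Proof of Theorem \ref{crit} (Critical Point)}\label{critproof}
We expand $F_o-\Psi(\la_0)$ to second order in $J$, with constants depending on the bound on the degrees. The eigenvalues of the graph Laplacian have mean $\delta$ and variance
\[
\sigma:=\delta+\frac1n\sum_x(d_x-\delta)^2 .
\]
In the definition of $\Phi$, expand the logarithms around $\la+J\delta$. Uniformly for $s$ in compact subsets of $(0,1]$, this gives
\[
\Phi(s)=\log(\pi es)-J\delta s+\tfrac12J^2\sigma s^2+O(J^3).
\]

For $u=u^o$, the critical point equation away from $o$ reads
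\[
(K'+\la-2\theta(u')^2)u'=Ju_o1_{\{x\sim o\}}.
\]
Since $\|u'\|\to0$, it follows that $\|u'\|=O(J)$. Now take any $u\ge0$ with $t=u_o^2$ near $a$ and $\|u'\|=O(J)$. Since $\Psi(\la_0)=\Phi(1)$,
\begin{align*}
\mf(u)-\Psi(\la_0)={}&\theta t^2+\log(1-t)+J(\delta-d_o)t-\tfrac12J^2\sigma t(2-t)\\
&+2J\sqrt t\sum_{y\sim o}u_y-\frac{\|u'\|^2}{1-t}+O(J^3).
\end{align*}
The two terms involving $u'$ have maximum $J^2d_ot(1-t)$. It is attained at $u'=J\sqrt t(1-t)1_{\{x\sim o\}}$. The function $\theta t^2+\log(1-t)$ has a nondegenerate local maximum at $a$, with value $m(\theta)$. Maximizing over $t$, we obtain
\begin{align*}
F_o-\Psi(\la_0)={}&m(\theta)+Ja(\delta-d_o)+J^2\big(d_oab-\tfrac12\sigma a(2-a)\big)\\
&+O\big(J^2(\delta-d_o)^2+J^3\big).
\end{align*}

For small $J$, the largest $F_o$ thus occurs at a vertex of minimum degree. Put $\Delta=\delta-\delta_{\min}$. Then $\sigma=\delta_{\min}+O(\Delta)$, because $\sum_x(d_x-\delta)^2\le\sum_x(d_x-\delta_{\min})^2\le nD\Delta$. Since $ab-\frac12a(2-a)=-\frac12a^2$, every vertex $o$ of minimum degree satisfies
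\begin{equation}\label{expansion}
F_o-\Psi(\la_0)=m(\theta)+Ja\Delta-\tfrac12J^2a^2\delta_{\min}+O(J^2\Delta+J^3).
\end{equation}
On a regular graph this applies to all vertices, with $\Delta=0$. Theorem \ref{sharp} then gives \eqref{odds}.

Now let $\theta=\theta_c$, so that $m(\theta)=0$ and $nJ^2=4\beta^2B^2n^{4p-1}$. By Theorem \ref{sharp}, the odds of a mode lie between $c\sqrt n\,e^{nM}$ and $Cn^{3/2}e^{nM}$, where $M=\max_oF_o-\Psi(\la_0)$. If $p\le1/4$, then $nM\ge-C$ by \eqref{expansion}, which proves (a). If $p>1/4$, then $nJ^2/\log n\to\infty$, and \eqref{expansion} says that
\[
nM=nJ^2a\delta_{\min}\big(r(1+o(1))-a/2+o(1)\big).
\]
This proves (b). \qed

\section{Proof of Theorem \ref{torus} (Tori)}\label{torusproof}
Constants may now depend on $d$, $J$ and $\theta$. Functions on the torus are regarded as functions on $\zz^d$ that vanish outside $V_L$.

\subsection{Comparison with the Infinite Lattice}
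\begin{lmm}\label{finite}
For all $\la>0$ and $s\in(0,1]$,
\begin{gather*}
0\le n\big(\Psi(\la)-\Psi^\infty(\la)\big)\le C+\log_+\frac1{\la L^2},\\
0\le n\big(\Phi(s)-\Phi^\infty(s)\big)\le C\log n .
\end{gather*}
\end{lmm}
\begin{proof}
For $r>0$, define $\alpha(r)>0$ by $2\cosh\alpha(r)=2+r$. Put $\chi(t)=-2\log(1-e^{-t})$. The identity $\prod_{j=1}^L(2\cosh\alpha-2\cos\frac{2\pi j}L)=e^{L\alpha}(1-e^{-L\alpha})^2$ gives
\[
\sum_{j=1}^L\log\Big(r+2-2\cos\frac{2\pi j}L\Big)=L\int_{-\pi}^\pi\log(r+2-2\cos k)\,\frac{dk}{2\pi}-\chi(L\alpha(r)).
\]
Use this to replace the $d$ sums in $\log\det(K+\la)$ by integrals, one at a time. At step $i$, let $k'$ be the vector of the other $d-1$ frequencies, each in $(-\pi,\pi]$. The error is the nonnegative quantity $\chi(L\alpha(\la/J+\omega(k')))$, integrated against $L\,dk_j/(2\pi)$ for $j<i$ and summed over $k_j\in(2\pi/L)\zz$ for $j>i$.

Since $\alpha(r)\ge c\min\{1,\sqrt r\}$, this quantity is at most $\chi(c|Lk'|)$. The function $\chi$ decays exponentially and has a logarithmic singularity at $0$. So the total error is bounded, apart from the single term with $i=1$ and $k'=0$. That term is at most $C+\log_+(1/(\la L^2))$.

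For the bound on $\Phi$, replace $\la$ by $\la+1/n$ in the infimum, and use $(\Psi^\infty)'\le1$.
\end{proof}

For $u\in\ell^2(\zz^d)$, define its periodization by $\tilde u_x:=(\sum_{j\in\zz^d}|u_{x+Lj}|^2)^{1/2}$. This operation preserves the $\ell^2$ norm and does not decrease $S$. By the triangle inequality, it does not increase the quadratic form of $K$. Hence
\begin{equation}\label{period}
F\ge\mf(\tilde u)\ge\mf^\infty(u).
\end{equation}

We will also use the inequality
\begin{equation}\label{GN}
S(\phi)\le C\|\phi\|\,\ip{\phi}{(K+\la_0^\infty)\phi}^{3/2}+C\|\phi\|^4/n
\end{equation}
on the torus, and the same inequality without the last term on $\zz^d$. Here $C$ does not depend on $\theta$. If $\la_0^\infty>0$, \eqref{GN} follows from $S(\phi)\le\|\phi\|^4$. Otherwise $d\ge3$, and it follows from $S(\phi)\le\|\phi\|\|\phi\|_6^3$ and the discrete Sobolev inequality $\|\phi-\bar\phi\|_6\le C\|\nabla\phi\|$. In this inequality $\bar\phi$ is the average of $\phi$ on the torus, and is $0$ on $\zz^d$.

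\begin{lmm}\label{compact}
The functional $\mf^\infty$ has a maximizer, its maximum is $F^\infty$, and $F\to F^\infty$. Suppose that $L\to\infty$ along a sequence and $\mf(u_L)\ge F-o(1)$. Then, along a subsequence, one of the following holds.
\begin{enumerate}
\item[(A)] $S(u_L)\to0$, and $0$ maximizes $\mf^\infty$.
\item[(B)] After translations, $u_L$ converges in $\ell^2$ to a soliton $Q$, and $\la(u_L)\to\la_Q>0$.
\end{enumerate}
\end{lmm}
\begin{proof}
Pass to a subsequence along which $F\to F_*$ and $\|u_L\|^2\to M$. By \eqref{period}, $F_*\ge\sup\mf^\infty$. By \eqref{crude}, $M<1$. If $\|u_L\|_\infty\to0$, then $S(u_L)\to0$ and $F_*\le\Phi^\infty(1)=\mf^\infty(0)$. This is (A).

Otherwise, after translating and passing to a further subsequence, $u_L$ converges pointwise to some $Q\ne0$. Let $r_L=u_L-Q1_{V_L}$, $M_1=\|Q\|^2$ and $M_2=M-M_1$. Since $r_L$ is bounded in $\ell^2$ and tends to $0$ pointwise, $\|r_L\|^2\to M_2$ and
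\[
\me(u_L)=\me^\infty(Q)+\me(r_L)+o(1).
\]
Put $e_*=F_*-\Phi^\infty(1-M)$. Then $\me(u_L)\to e_*$, and every sequence $\phi_L$ with $\|\phi_L\|^2\to M$ satisfies $\limsup\me(\phi_L)\le e_*$.

Suppose that $M_2>0$. Apply the last statement to $\sqrt{M/M_1}\,Q1_{V_L}$ and to $\sqrt{M/M_2}\,r_L$. Using $\me(\sqrt s\,\phi)=s\me(\phi)+\theta(s^2-s)S(\phi)$, we get
\[
\me^\infty(Q)\le\frac{M_1}Me_*-\theta\frac{M_2}{M_1}S(Q),\qquad\limsup\me(r_L)\le\frac{M_2}Me_* .
\]
Adding these gives $e_*<e_*$, a contradiction. So $u_L\to Q$ in $\ell^2$, and $F_*=\mf^\infty(Q)$.

In both cases $F_*=\max\mf^\infty$, which equals $F^\infty$ by Lemma \ref{variational}. Taking for $u_L$ exact maximizers shows that $F\to F^\infty$. Finally, $\tau\to\tau^\infty$ pointwise, $\tau^\infty$ is strictly decreasing, and $\tau^\infty(\la_Q)=1-\|Q\|^2$. Hence $\la(u_L)\to\la_Q$ in case (B).
\end{proof}

\begin{lmm}\label{disp}
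Let $\la=\la_0^\infty+1/n$. Then the coordinates of $g_\la$ have bounded variance. Moreover, there is $\ep_0>0$ such that, with $\md:=\{\|f\|^2\le n,\ S(f)\le\ep_0n^2\}$, every Borel set $A$ satisfies
\[
Z(\md\cap A)\le C\max\{1,n/L^2\}\,e^{n\Psi^\infty(\la_0^\infty)}\,\pp(g_\la\in A)^{1/2}.
\]
\end{lmm}
\begin{proof}
Write $g=g_\la$. Each coordinate has variance $\tau(\la)$. If $\la_0^\infty>0$, this is clearly bounded. Otherwise $d\ge3$, and $\tau(\la)\le1+n^{-1}\sum_{k\ne0}(J\omega(k))^{-1}\le C$.

By \eqref{gauss} with $P=0$ and $u=0$,
\[
Z(\md\cap A)\le e^{n\Psi(\la)}\,\ee\big[e^{\theta S(g)/n};g\in\md\cap A\big].
\]
Lemma \ref{finite} gives $n\Psi(\la)\le n\Psi^\infty(\la_0^\infty)+C+\log_+(n/L^2)$. By the Cauchy--Schwarz inequality, it remains to bound $\ee[e^{2\theta S(g)/n};g\in\md]$.

For large $C$, the set $A_0=\{\|f\|^2\le Cn,\ S(f)\le Cn\}$ contains $g$ with probability at least $1/2$. The Gaussian isoperimetric inequality \cite{Le} then gives the following: with probability at least $1-e^{-s}$, we can write $g=f+\phi$ with $f\in A_0$ and $\ip{\phi}{(K+\la)\phi}\le s$. If also $g\in\md$, then $\|\phi\|\le C\sqrt n$, and \eqref{GN} gives
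\[
S(g)/n\le C_1+C_1s^{3/2}/\sqrt n
\]
with $C_1$ independent of $\ep_0$. Take $s=3\theta y$, where $2C_1\le y\le\ep_0n$. If $\ep_0$ is small, the right side is at most $y$. Therefore
\[
\pp(g\in\md,\ S(g)/n>y)\le e^{-3\theta y}\quad\text{for all }y\ge2C_1,
\]
which gives the required bound.
\end{proof}

\subsection{Free Energy}
We prove (a). The lower bound follows from Theorem \ref{zthm} and \eqref{period}. The upper bound has two steps.

First we show that $F\le F^\infty+O(n^{-1}\log n)$. Let $u=u_L\ge0$ maximize $\mf$. It suffices to treat subsequences of the two types in Lemma \ref{compact}.

In case (A), we have $\la(u)\ge\la_0\ge\la_0^\infty/2$ for large $L$. So \eqref{EL} and \eqref{GN} give $S(u)\le CS(u)^{3/2}+C/n$. Since $S(u)\to0$, this forces $S(u)\le C/n$. Thus $F\le\Phi(1)+C/n$, and Lemma \ref{finite} applies.

In case (B), we have $2\theta u_x^2\le\la(u)/2$ outside a fixed box. At such sites, \eqref{EL} gives $u_x\le(1-c)\max_{y\sim x}u_y$. Hence $u\le Ce^{-cL}$ on the boundary of $V_L$, and $\me(u)=\me^\infty(u)+O(e^{-cL})$. Lemma \ref{finite} applies again.

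Second, we show that $\log Z\le nF+O(\log n)$. We claim that there is $\ep>0$ with the following property for all large $L$: for each $\ep$-cell not contained in $\md$, the coefficient of $n$ in Lemma \ref{cell} is at most $F$. If not, there are sequences $\ep\to0$ and $L\to\infty$, and cells not contained in $\md$, for which
\[
\la(u)<\kappa\to0,\qquad\mf(u)\ge F-\kappa,\qquad\sum_{x\in U}|u_x-v_x|^4\le3\kappa/\theta .
\]
The first property excludes case (B) of Lemma \ref{compact}. So along a subsequence $S(u)\to0$, and hence $S(v)\to0$. By \eqref{round}, these cells eventually lie in $\md$, a contradiction.

For this fixed $\ep$ there are at most $n^C$ cells. Summing Lemma \ref{cell} over those not contained in $\md$, and bounding $Z(\md)$ by Lemma \ref{disp}, completes the proof of (a).

\subsection{Phase Diagram}
We prove (b). The equation for $Q$ and its optimality for $\mu^\infty(\la_Q)$ are in Lemma \ref{variational}. Together with \eqref{GN}, the equation gives $S(Q)\le C(\theta S(Q))^{3/2}$. Thus, with $c$ independent of $\theta$,
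\begin{equation}\label{gap}
1\ge S(Q)\ge c\,\theta^{-3}.
\end{equation}

By \eqref{Fdef}, $F^\infty>\Psi^\infty(\la_0^\infty)$ exactly when $\theta>\theta_c(J)$. So solitons exist for such $\theta$, and \eqref{gap} shows that $\theta_c(J)>0$. It is clearly finite. Conversely, if a soliton exists, then $\Psi^\infty(\la_Q)-\mu^\infty(\la_Q)^2/(4\theta)\ge\Psi^\infty(\la_0^\infty)$, which forces $\theta\ge\theta_c(J)$.

Now let $\theta=\theta_c(J)$, and take a soliton for the parameter $\theta+1/L$. Let $u_L$ be its periodization. Changing $\theta$ by $1/L$ changes $\mf$ by at most $1/L$, so $\mf(u_L)\ge F-o(1)$ by \eqref{period} and Lemma \ref{compact}. By \eqref{gap}, $S(u_L)\ge c$. So case (B) of Lemma \ref{compact} holds, and a soliton $Q$ exists at $\theta_c(J)$. Using $Q$ as a test function shows that the right derivative of the convex function $\theta\mapsto F^\infty$ is at least $S(Q)>0$ there.

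\subsection{Gibbs Measure}
We prove (c). Take $t=C\sqrt{n^{-1}\log n}$ in Lemma \ref{structure} and apply Lemma \ref{compact}. With probability tending to $1$, $\psi/\sqrt n$ is within $o(1)$ in $\ell^4$ of $0$ or of a translate of a soliton. The first possibility requires $\theta\le\theta_c(J)$, and the second requires $\theta\ge\theta_c(J)$. This settles the supercritical case.

If $\theta<\theta_c(J)$, then $\pp(\psi\in\md)\to1$. By (a) and Lemma \ref{disp}, $\pp(\psi\in\md\cap A)\le n^C\pp(g_\la\in A)^{1/2}$. Take $A=\{\max_x|f_x|^2>C'\log n\}$ with $C'$ large, and use a union bound.

Let $\theta=\theta_c(J)$. We must show that $\pp(\psi\in\md)\to0$. The point is that the soliton can be placed in many different ways. Take a soliton $Q\ge0$ whose maximum is $Q_0$, attained at the origin. Apply Lemma \ref{tilt} to its periodization $v$. By \eqref{period}, $\gamma\ge F^\infty$ and
\[
\tfrac\theta3\|u-v\|_4^4\le F-F^\infty\to0 .
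\]
Also $v\to Q$ in $\ell^2$. So there is a constant $R$ such that, for large $L$,
\[
|u_0|\ge\tfrac34Q_0,\qquad|u_y|\le\tfrac12Q_0\ \text{ whenever }|y|>R .
\]

Let $A=\{\|f-\sqrt n\,u\|_\infty\le\log n\}$. The coordinates of $g_{\la(u)}$ have variance $\tau(\la(u))\le1$. So Lemma \ref{tilt}(iii) gives $Z(A)\ge cn^{-1/2}e^{nF^\infty}$.

Translate $A$ by each of $cn$ vectors at mutual distances greater than $R$. Multiply each translate by $c\sqrt n/\log n$ equally spaced phases. If $c$ is small, the bounds on $u$ show that the resulting sets are pairwise disjoint. They all have the same weight, and so
\[
Z\ge\frac{cn}{\log n}\,e^{nF^\infty}.
\]
Since $F^\infty=\Psi^\infty(\la_0^\infty)$ at $\theta_c(J)$, Lemma \ref{disp} now gives
\[
\pp(\psi\in\md)\le\frac{C\log n}{\min\{n,L^2\}}\to0 .
\]

\subsection{Limiting Distribution}
We prove (d). As a function of $\theta$, $F^\infty$ is a supremum of affine functions, and $S(Q)$ is a subgradient for every soliton $Q$. Outside a countable set of $\theta$, $F^\infty$ is differentiable, so all solitons have the same value of $S(Q)$. By \eqref{EL}, $\Psi^\infty(\la_Q)=F^\infty+\theta S(Q)$. Since $\Psi^\infty$ is strictly increasing beyond $\la_0^\infty$, this determines $\la=\la_Q$, and hence the mass $1-\tau^\infty(\la)$. By Lemmas \ref{structure} and \ref{compact}, $\la(\hat u)\to\la$ in probability.

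Suppose instead that $\theta<\theta_c(J)$ and $\la_0^\infty>0$. Then $S(\hat u)\to0$ and $\mf(\hat u)\to\Phi^\infty(1)$ in probability. Since $\Phi^\infty$ is now strictly increasing on $(0,1]$, it follows that $\|\hat u\|\to0$. So $\la(\hat u)\to\la:=\la_0^\infty$ in probability.

Let $\varphi$ be a bounded Lipschitz function of finitely many coordinates, and let $\bar\varphi$ be the average of its $n$ translates. Then $\bar\varphi$ has Lipschitz constant $C/n$ in $\ell^1$ and $C/\sqrt n$ in $\ell^2$. Take any possible value $u$ of $\hat u$ with $\la(u)\ge\la/2$. By Lemma \ref{tilt}(i), adding $\sqrt n\,u$ changes $\bar\varphi$ by $O(n^{-1/2})$. So by Gaussian concentration \cite{Le}, for each $\eta>0$ and large $n$,
\[
\pp\big(|\bar\varphi(\sqrt n\,u+g_{\la(u)})-\ee\varphi(g_{\la(u)})|>\eta\big)\le2e^{-c\eta^2n}.
\]
As $\la(u)\to\la$ and $L\to\infty$, $\ee\varphi(g_{\la(u)})$ tends to the expectation of $\varphi$ under the Gaussian field on $\zz^d$. By \eqref{transfer}, $\bar\varphi(\psi)$ tends to the same limit in probability. Translation invariance gives $\ee\varphi(\psi)=\ee\bar\varphi(\psi)$, which finishes the proof. \qed

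\section{Proof of Theorem \ref{power} (Higher Powers)}\label{powerproof}
The exponent $4$ entered Sections \ref{prelim}, \ref{zproof} and \ref{torusproof} in the following five ways. We give the replacement for each.

1. The bound \eqref{breg} becomes the standard uniform convexity inequality $R_S(z;\zeta)\ge c_q|\zeta|^q$. In Lemma \ref{tilt}, the maximizer is $u_\la=\frac q2\theta(K+\la)^{-1}(|v|^{q-2}v)$, whose $\ell^1$ norm is at most $q\theta/(2\la)$.

2. Let $\rho(z)=|z|^q$ for $|z|^2\le\ep$, and continue it as a $C^1$ function that is affine in $|z|^2$. Then $\rho$ is convex and at most $|z|^q$. Its Hessian is at most $q^2\min\{|z|^2,\ep\}$, because $q\ge4$. So \eqref{rho}, \eqref{round} and Lemmas \ref{moment} and \ref{cell} hold with different numerical constants.

3. In Lemma \ref{variational}, a nonzero maximizer satisfies $\ip{u}{(K+\la)u}=\frac q2\theta S(u)$. This gives $\la\ge(\frac q2-1)\theta S(u)$ and $\mf(u)=\Psi(\la)-(\frac q2-1)\theta S(u)$. With $M=\ip{u}{(K+\la)u}/\|u\|_q^2\ge\mu(\la)$, the subtracted term equals $\max_t(Mt^2-\theta t^q)$. This yields the stated formula for $F$. Since $\max_t(\mu t^2-\theta t^q)$ is strictly decreasing in $\theta$ when $\mu>0$, there is no soliton for $\theta<\theta_c(J)$.

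4. Periodization does not decrease the $\ell^q$ norm. The scaling identity in Lemma \ref{compact} becomes $\me(\sqrt s\,\phi)=s\me(\phi)+\theta(s^{q/2}-s)S(\phi)$, and the last term is still positive for $s>1$ and $\phi\ne0$.

5. On the unit ball of $\ell^2$ we have $\|w\|_q^q\le\|w\|_4^4\le\|w\|_q^2$. By the first inequality, \eqref{GN} holds on this ball for the new $S$. The new density is also at most the cubic one, so Lemma \ref{disp} holds with the same set $\md$, defined through the $\ell^4$ norm. By the second inequality, $f\in\md$ whenever $\|f\|^2\le n$ and $\|f/\sqrt n\|_q$ is small.

With these replacements, the proofs of Theorems \ref{zthm} and \ref{torus} apply as written. \qed

\begin{thebibliography}{99}
\bibitem{Au} F.~Augeri. Nonlinear large deviation bounds with applications to Wigner matrices and sparse Erd\H{o}s--R\'enyi graphs. \emph{Ann. Probab.} 48 (2020).

\bibitem{BK} T.~H.~Berlin and M.~Kac. The spherical model of a ferromagnet. \emph{Phys. Rev.} 86 (1952).

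\bibitem{Bo} J.~Bourgain. Periodic nonlinear Schr\"odinger equation and invariant measures. \emph{Comm. Math. Phys.} 166 (1994).

\bibitem{BS} D.~Brydges and G.~Slade. Statistical mechanics of the 2-dimensional focusing nonlinear Schr\"odinger equation. \emph{Comm. Math. Phys.} 182 (1996).

\bibitem{Ch} S.~Chatterjee. Invariant measures and the soliton resolution conjecture. \emph{Comm. Pure Appl. Math.} 67 (2014).

\bibitem{CD} S.~Chatterjee and A.~Dembo. Nonlinear large deviations. \emph{Adv. Math.} 299 (2016).

\bibitem{CK} S.~Chatterjee and K.~Kirkpatrick. Probabilistic methods for discrete nonlinear Schr\"odinger equations. \emph{Comm. Pure Appl. Math.} 65 (2012); arXiv:1009.5737.

\bibitem{DKK} P.~S.~Dey, K.~Kirkpatrick and K.~Krishnan. Phase transition for discrete nonlinear Schr\"odinger equation in three and higher dimensions. arXiv:2212.00276.

\bibitem{El} R.~Eldan. Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations. \emph{Geom. Funct. Anal.} 28 (2018).

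\bibitem{FOOT} J.~Forlano, T.~Oh, M.~Okamoto and L.~Tolomeo. Soliton condensation for focusing NLS. Part I: Large scales and new invariant states on the torus. arXiv:2612.23113. See also Part II, arXiv:2612.22922.

\bibitem{KR} K.~Krishnan and G.~Ray. Local limit of the focusing discrete NLS. arXiv:2509.25759.

\bibitem{LRS} J.~Lebowitz, H.~Rose and E.~Speer. Statistical mechanics of the nonlinear Schr\"odinger equation. \emph{J. Statist. Phys.} 50 (1988).

\bibitem{Le} M.~Ledoux. \emph{The Concentration of Measure Phenomenon.} Amer. Math. Soc., 2001.

\bibitem{LV} L.~Lov\'asz and S.~Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms} 30 (2007).

\bibitem{TW} L.~Tolomeo and H.~Weber. Phase transition for invariant measures of the focusing Schr\"odinger equation. arXiv:2306.07697.

\bibitem{We} M.~I.~Weinstein. Excitation thresholds for nonlinear localized modes on lattices. \emph{Nonlinearity} 12 (1999).
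\end{thebibliography}

\end{document}
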